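\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{Unitarity bound on all $\xi$-moments of the pion distribution amplitude from the pion parton distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The high $\xi$-moments of the pion leading-twist distribution amplitude (DA) are beyond present lattice calculations, and their sum-rule values rest on quark-hadron duality and a truncated condensate expansion. We derive an upper bound on the moments of every even order which uses neither of these and no model of the DA. The Schwarz inequality of Terazawa and West is applied to Euclidean moments of the $\gamma^*\gamma^*\pi$ form factor, the pion structure function and the vacuum polarization. We evaluate it in closed form at next-to-leading order, where the Sudakov logarithms cancel. At leading twist, every nonnegative DA obeys
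$\langle\xi^n\rangle\le(1+13\alpha_s/12\pi)\,e^{\gamma_E/2+1/4}(\mu/\pi f_\pi)\sqrt{\langle x^{2n}\rangle_q/n}$,
where $\langle x^N\rangle_q$ are moments of the pion parton distribution. At $1$~GeV this gives $\langle\xi^{20}\rangle\lesssim0.040$ for a hard valence distribution and $\langle\xi^{20}\rangle\lesssim0.012$ for one falling as $(1-x)^2$, against the sum-rule value $0.0239(37)$. If the corrections stay uniform in $n$, the endpoint exponents of the DA and the parton distribution obey $2\alpha\ge\beta$. This separates DA models that fit the sum-rule moments equally well.
\end{abstract}

\maketitle

\section{introduction}

Predictions for hard exclusive processes with a pion are convolutions with its leading-twist distribution amplitude (DA) $\phi_{2;\pi}(x,\mu)$~\cite{LB,ER}. Many are sensitive to the endpoints $x\to0,1$, where the DA is least known. The endpoint behavior is encoded in the high moments $\langle\xi^n\rangle$, $\xi=2x-1$.

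Lattice QCD has reached the second and fourth moments in the continuum limit~\cite{RQCD,HOPE}, and the shape of the DA at intermediate $x$~\cite{LPC}. Higher moments come from QCD sum rules, from their dispersive inversion~\cite{Li}, or from truncated functional equations~\cite{DSE,fQCD}. Zhong, Zhu and Fu~\cite{ZZF} extended the leading-order sum rule of Ref.~\cite{Z21} to $n=20$ and fitted five families of models to the ten nonzero moments. Three families fit with a probability above $0.99$, although their endpoint behaviors are very different. The moments themselves depend on a duality threshold and on condensates up to dimension six. Without such input, positivity of the DA gives $\langle\xi^n\rangle\le\langle\xi^4\rangle$, which does not decrease with $n$.

A separate open question is whether the pion parton distribution function (PDF) falls as $(1-x)$ or as $(1-x)^2$~\cite{xFitter,ASV,JAM}. The DA and the PDF have been related within models~\cite{RAB02} and by a light-cone sum rule~\cite{BJ}. Huang, Ma and Shen~\cite{HMS} tested model wave functions by comparing their valence Fock contribution with the measured structure function.

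The closest earlier work is that of Terazawa and West~\cite{Ter,West}. Before QCD, they used the Schwarz inequality to bound the pion transition form factor by the $e^+e^-$ cross section and the pion structure function. Ruiz Arriola and Broniowski~\cite{RAB10} evaluated that bound for a real photon and found it an order of magnitude above the data.

We use the same Schwarz inequality, but separate the isospin channels and take high moments at a point where both currents are far off shell. Each factor is then a short-distance quantity. This leads to three results which, to our knowledge, are new:
(i) a closed-form inequality between the moments of the DA and of the PDF at next-to-leading order (NLO), Eq.~\eqref{master};
(ii) a bound on $\langle\xi^n\rangle$ for every even $n$ and every nonnegative DA, Eq.~\eqref{main};
(iii) a conditional inequality between the two endpoint exponents, Eq.~\eqref{expo}.
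The constraint of Ref.~\cite{ZZF} covers $n\le20$ and five model families. Ours covers all orders and all models, and needs no duality threshold or condensate values. It is one-sided, so it does not determine the moments.

Section~\ref{sec:models} collects the endpoint properties of the DA models. The bound is derived in Sec.~\ref{sec:bound} and compared with the sum-rule moments in Sec.~\ref{sec:num}. We summarize in Sec.~\ref{sec:sum}.

\section{endpoint behavior of the DA models}\label{sec:models}

We write $\bar x=1-x$ and define
\begin{equation}
\langle\xi^n\rangle=\int_0^1\!dx\,(2x-1)^n\phi_{2;\pi},\qquad
\langle x^N\rangle_\phi=\int_0^1\!dx\,x^N\phi_{2;\pi},\qquad
\langle x^N\rangle_q=\int_0^1\!dx\,x^Nq_\pi ,
\end{equation}
all in the $\overline{\rm MS}$ scheme at the scale $\mu$. The DA is normalized to one and symmetric under $x\leftrightarrow\bar x$. The PDF is $q_\pi=(u+\bar u+d+\bar d)/2$, whose valence part integrates to one. If $\phi_{2;\pi}\sim\bar x^{\alpha}$ and $q_\pi\sim\bar x^\beta$ as $x\to1$, then $\langle x^N\rangle_\phi\sim N^{-1-\alpha}$ and $\langle x^N\rangle_q\sim N^{-1-\beta}$. The parameters below are those of the ten-moment fits of Ref.~\cite{ZZF} at $\mu=1$~GeV. All the fitted curves are nonnegative.

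\textbf{Truncated Gegenbauer series} These are polynomials that vanish linearly, so $\alpha=1$.

\textbf{Harmonic oscillator (LCHO) and AdS/QCD models} Both contain a factor $\exp[-{\rm const}/(x\bar x)]$ and vanish faster than any power.

\textbf{Dyson-Schwinger (DSE) form} Here $\phi_{2;\pi}\propto(x\bar x)^{\nu-1/2}[1+a_2C_2^\nu(\xi)]$ with $\nu=0.703$ and $a_2=-0.166$, so $\alpha=0.203$. In terms of the Pochhammer symbol $(z)_k$,
\begin{equation}
\langle\xi^{2k}\rangle=\frac{(1/2)_k}{(\nu+1)_k}\left[1+a_2\,\frac{\nu(2\nu+1)k}{k+\nu+1}\right].\label{dse}
\end{equation}

\textbf{Power law (PLP)} Here $\phi_{2;\pi}\propto(x\bar x)^\alpha$ with $\alpha=0.354$. Its moments follow from Eq.~\eqref{dse} with $a_2=0$ and $\nu=\alpha+1/2$.

The three best fits of Ref.~\cite{ZZF} are the LCHO, DSE and PLP models.

\section{unitarity bound for the $\xi$-moments}\label{sec:bound}

We take massless $u$ and $d$ quarks and $f_\pi=130.2$~MeV, and write $a=\alpha_s(\mu)/4\pi$, $C_F=4/3$ and $\zeta_2=\pi^2/6$. Equations~\eqref{point} and \eqref{exact} are exact. The later equations hold at leading twist through $O(\alpha_s)$.

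\subsection{The exact inequality}

Let $j^{S,V}_\mu=\bar u\gamma_\mu u\pm\bar d\gamma_\mu d$. Up to a phase convention, define
\begin{equation}
i\int d^4z\,e^{i(p+q)\cdot z}\langle0|T\,j^V_\nu(z)j^S_\mu(0)|\pi^0(p)\rangle=\epsilon_{\mu\nu\rho\sigma}p^\rho q^\sigma F(Q^2,Q'^2),
\end{equation}
with $Q^2=-q^2>0$ and $Q'^2=-(p+q)^2$. On the cut we set $s=-Q'^2>0$ and $x=Q^2/(s+Q^2)$.

Choose real unit vectors $e$ and $e'$, orthogonal to each other and to $p$ and $q$. For a hadronic state $X$, put $A_X=\langle X|e\cdot j^S|\pi^0\rangle$ and $B_X=\langle X|e'\cdot j^V|0\rangle$. With $\sum'=\sum_X(2\pi)^4\delta^4(p+q-p_X)$, unitarity gives
\begin{equation}
{\sum}'|A_X|^2=4\pi F_1(x,Q^2),\qquad
{\sum}'|B_X|^2=\frac{s\,r(s)}{\pi},\qquad
\Big|{\sum}'B_X^*A_X\Big|=(s+Q^2)\,|{\rm Im}F| .\label{three}
\end{equation}
Here $F_1$ is the structure function for the current $j^S$, equal to $q_\pi$ at leading order. The function $r$ is the isovector spectral function, defined by ${\rm Im}\,\Pi=r/2\pi$, so that $r=1+3aC_F+\dots$ in perturbation theory. The last relation uses $2|\epsilon_{\mu\nu\rho\sigma}e^\mu e'^\nu p^\rho q^\sigma|=2p\cdot q=s+Q^2$. The opposite time ordering has no intermediate states because $q$ is spacelike.

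Define $\Phi(x,Q^2)=(s+Q^2)\,{\rm Im}F/(2\sqrt2\,\pi f_\pi)$. The Schwarz inequality for the sums in Eq.~\eqref{three} reads
\begin{equation}
2\pi^2f_\pi^2\,\Phi(x,Q^2)^2\le s\,r(s)\,F_1(x,Q^2).\label{point}
\end{equation}
This is the inequality of Refs.~\cite{Ter,West} in a single isospin channel. We multiply its square root by $x^N$, $N\ge1$, integrate, and apply the Schwarz inequality again:
\begin{equation}
2\pi^2f_\pi^2\,\Phi_N^2\le V_N\,{\cal F}_N,\qquad
\{\Phi_N,\,V_N,\,{\cal F}_N\}=\int_0^1dx\,x^N\,\{\Phi,\;s\,r,\;F_1\}.\label{exact}
\end{equation}

None of the three moments requires quark-hadron duality. ${\cal F}_N$ is an ordinary moment of deep inelastic scattering (DIS). With $t=1-Q'^2/Q^2$, the dispersion relation in $s$ becomes
\begin{equation}
F=\frac{2\sqrt2f_\pi}{Q^2}\int_0^1dx\,\frac{\Phi(x,Q^2)}{1-xt}=\frac{2\sqrt2f_\pi}{Q^2}\sum_N\Phi_Nt^N .\label{taylor}
\end{equation}
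Thus $\Phi_N$ is a Taylor coefficient at the Euclidean point $Q'^2=Q^2$. A subtraction constant, such as that considered in Ref.~\cite{RAB10}, would affect only $N=0$. Finally, $V_N=Q^{2N+2}\int ds\,s\,r(s)/(s+Q^2)^{N+2}$ is a combination of derivatives of $\Pi$ at the Euclidean point $-Q^2$. Its expansion is
\begin{equation}
V_N=\frac{Q^2}{N(N+1)}\,(1+3aC_F).\label{VN}
\end{equation}
The weight $x^N$ selects $s\lesssim Q^2/N$. By the usual power counting, higher twists are therefore of relative order $N\Lambda^2/Q^2$, where $\Lambda$ is a hadronic scale.

\subsection{The moments at one loop}

At leading twist $F$ is six times the electromagnetic transition form factor, because the charge factor $e_u^2-e_d^2=1/3$ is replaced by $2$. Hence
\begin{equation}
F=2\sqrt2f_\pi\int_0^1du\,\phi_{2;\pi}(u,\mu)\left[\frac1D+aC_F\,T_1\right],\qquad D=\bar uQ^2+uQ'^2 .
\end{equation}
Let $\Delta=Q^2-Q'^2$, and let $\ell$, $\ell'$ and $\ell_D$ be the logarithms of $Q^2/\mu^2$, $Q'^2/\mu^2$ and $D/\mu^2$. Define $G(\ell)=\ell^2-3\ell$ and $K(D)=D(\ell_D^2-2\ell_D)$. The known one-loop coefficient~\cite{dAC,Braaten,KMR} can be arranged as
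\begin{align}
T_1={}&\frac{2\ell_D^2-3\ell_D-G(\ell)-G(\ell')-9}{D}+\frac{G(\ell')-G(\ell_D)}{\bar u\Delta}+\frac{G(\ell_D)-G(\ell)}{u\Delta}\nonumber\\
&+\frac{\bar uK(Q^2)+uK(Q'^2)-K(D)}{u\bar u\Delta^2}.\label{T1}
\end{align}
For $Q'=0$ and $\mu=Q$ it reduces to the familiar $(\ln^2\bar u-\bar u\ln\bar u/u-9)/(\bar uQ^2)$.

We now expand in $t$, using $D=Q^2(1-ut)$ and $\Delta=Q^2t$. Let $H_N=\sum_{j\le N}1/j$, $H_N^{(2)}=\sum_{j\le N}1/j^2$ and $L=\ln(1-w)$. We need
\begin{align}
&\frac{L}{1-w}=-\sum_kH_kw^k,\qquad\frac{L^2}{1-w}=\sum_k\big(H_k^2-H^{(2)}_k\big)w^k,\\
&G(\ell+L)-G(\ell)=\sum_{k\ge1}g_kw^k,\qquad g_k=\frac{2H_{k-1}+3-2\ell}{k}.
\end{align}
Since $K''=2\ell_D/D$, the coefficient of $w^{N+2}$ in $K\big(Q^2(1-w)\big)/Q^2$ is
\begin{equation}
\kappa_N=\frac{2\lambda}{(N+1)(N+2)},\qquad\lambda\equiv\ell-H_N .
\end{equation}
The four terms of $Q^2T_1$ then contribute to $t^N$, in order,
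\begin{gather}
u^N\Big[2\big(H_N^2-H_N^{(2)}\big)+(3-4\ell)H_N+3\ell-9\Big]-\sum_{k=1}^Ng_ku^{N-k},\nonumber\\
g_{N+1}\sum_{j=0}^Nu^j,\qquad g_{N+1}u^N,\qquad\kappa_N\sum_{j=0}^Nu^j .
\end{gather}
Comparison with Eq.~\eqref{taylor} gives
\begin{align}
\Phi_N&=(1+aC_Fc_N)\langle x^N\rangle_\phi+aC_F\sum_{k=1}^Nd_{Nk}\langle x^{N-k}\rangle_\phi,\label{PhiN}\\
c_N&=2\big(H_N^2-H_N^{(2)}\big)+(3-4\ell)H_N+3\ell-9+2g_{N+1}+\kappa_N,\\
d_{Nk}&=g_{N+1}+\kappa_N-g_k .
\end{align}

There are three checks. First, $c_N$ equals the quark Wilson coefficient of the structure function $g_1$ at spin $N+1$, as the forward limit requires~\cite{MMP}; at $\ell=0$ the first values are $-3$, $-4/3$ and $5/4$. Second, the asymptotic DA at $\ell=0$ gives the one-loop terms $-3$, $-3/2$, $-1$ and $-3/4$, in units of $aC_F$, for $N=0,1,2,3$. These are the moments of the spectral density in Eq.~(20) of Ref.~\cite{SY}. Third, the $\mu$ independence of $\Phi_N$ reproduces the evolution equation of Refs.~\cite{LB,ER},
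\begin{equation}
\frac{d\langle x^N\rangle_\phi}{d\ln\mu^2}=aC_F\Big[-\gamma_N\langle x^N\rangle_\phi+2\sum_{k=1}^N\Big(\frac1k-\frac1{N+2}\Big)\langle x^{N-k}\rangle_\phi\Big],\label{erbl}
\end{equation}
where $\gamma_N=4H_{N+1}-3-2/[(N+1)(N+2)]$.

In the same notation, the one-loop DIS coefficients~\cite{BBDM} give
\begin{align}
{\cal F}_N&=\Big[1+aC_F\Big(c_N+\frac{2}{(N+1)(N+2)}\Big)\Big]\langle x^N\rangle_q+a\,c^g_N\langle x^N\rangle_g,\label{FN}\\
c_N^g&=\frac{2(\lambda-1)}{N+3}+\frac{4\lambda}{(N+1)(N+2)(N+3)},
\end{align}
where $\langle x^N\rangle_g$ is the moment of the gluon distribution.

\subsection{Cancellation of the Sudakov logarithms}

For $\mu^2\sim Q^2/N$, both $\Phi_N$ and ${\cal F}_N$ contain large terms $\alpha_s\ln^2N$. To remove them, we introduce the hard coefficient of the quark form factor~\cite{Manohar,BNP},
\begin{equation}
C_V(Q^2,\mu)=1+aC_F\big[-G(\ell)-8+\zeta_2\big]+\dots
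\end{equation}
Equation~\eqref{exact} is unchanged if $\Phi_N$ is divided by $C_V$ and ${\cal F}_N$ by $C_V^2$. Define
\begin{equation}
\Sigma_N=\sum_{k=1}^Nd_{Nk}\big(\langle x^{N-k}\rangle_\phi-\langle x^N\rangle_\phi\big).
\end{equation}
Using $\sum_{k=1}^Ng_k=H_N^2-H_N^{(2)}+(3-2\ell)H_N$ and $g_{N+1}=(3-2\lambda)/(N+1)$, Eqs.~\eqref{PhiN} and \eqref{FN} become
\begin{align}
\Phi_N/C_V&=(1+aC_Fp_N)\langle x^N\rangle_\phi+aC_F\Sigma_N,\\
{\cal F}_N/C_V^2&=(1+aC_Fe_N)\langle x^N\rangle_q+a\,c_N^g\langle x^N\rangle_g,
\end{align}
with
\begin{align}
p_N&=\lambda^2-2\lambda+2-H_N^{(2)}-\zeta_2+\frac{3-2\lambda}{N+1}+\frac{2\lambda}{N+2},\\
e_N&=2\lambda^2-3\lambda+7-2H_N^{(2)}-2\zeta_2+\frac{2(3-2\lambda)}{N+1}+\frac{2(1+\lambda)}{(N+1)(N+2)}.
\end{align}
At fixed $\lambda$, both coefficients are bounded in $N$. For $\lambda=1/2$ they tend to $-2.0$ and $-0.6$.

The cancellation has a simple origin. For $s\ll Q^2$, the hard corrections multiply every amplitude $A_X$ by the same factor $C_V$, and a common factor drops out of a Schwarz inequality. This factorization is established to all orders for DIS~\cite{Manohar,BNP}, and for the two-photon coefficient function at $Q'=0$ and at $Q'\sim Q$~\cite{Sch1,Sch2}. In our region, $Q'^2\sim D\ll Q^2$, Eq.~\eqref{T1} reduces to
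\begin{equation}
\frac1D+aC_FT_1\to\frac{C_V}{D}\Big\{1+aC_F\Big[\ell_D^2-1-\zeta_2+\frac{Q'^2}{D-Q'^2}\big(G(\ell')-G(\ell_D)\big)\Big]\Big\}.
\end{equation}
The braces contain no reference to $Q^2$ and coincide with the $B\to\gamma^*\ell\nu$ jet function of Ref.~\cite{Wang}. We have thus shown the factorization at one loop. We do not prove it at higher orders in this region. It is used there only to argue that the omitted $O(\alpha_s^2)$ terms have no Sudakov enhancement, which matters for the numerical use at large $N$.

\subsection{The bound}

We insert these moments and Eq.~\eqref{VN} into the square root of Eq.~\eqref{exact}. For any DA, of either sign, and any $N\ge1$,
\begin{equation}
\langle x^N\rangle_\phi+aC_F\Sigma_N\le\left[1+aC_F\delta_N+\frac{a\,c_N^g}{2}\frac{\langle x^N\rangle_g}{\langle x^N\rangle_q}\right]\sqrt{\frac{Q^2\,\langle x^N\rangle_q}{2\pi^2f_\pi^2\,N(N+1)}}\;,\label{master}
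\end{equation}
where
\begin{equation}
\delta_N=\frac{e_N+3}{2}-p_N=3+\frac\lambda2-\frac{2\lambda}{N+2}+\frac{1+\lambda}{(N+1)(N+2)} .
\end{equation}

Now let the DA and the gluon moment be nonnegative. The virtuality is still free, and we choose $\lambda=1/2$, that is, $Q^2=\mu^2e^{H_N+1/2}$. Four estimates follow.

(a) The difference $H_N-H_{k-1}$ has $N+1-k$ terms, each larger than $1/(N+1)$. Hence
\begin{equation}
g_k=\frac{2-2(H_N-H_{k-1})}{k}\le\frac2{N+1}=g_{N+1},\qquad1\le k\le N,
\end{equation}
and $d_{Nk}\ge\kappa_N>0$. The moments of a nonnegative DA decrease with their order, so $\Sigma_N\ge0$.

(b) The gluon coefficient is $c_N^g=[2-(N+1)(N+2)]/[(N+1)(N+2)(N+3)]<0$.

(c) We have $\delta_N=13/4-(2N-1)/[2(N+1)(N+2)]<13/4$.

(d) The sequence $H_N-\ln(N+1)$ increases to $\gamma_E$, so $Q^2/(N+1)<e^{\gamma_E+1/2}\mu^2$.

Equation~\eqref{master} therefore implies
\begin{equation}
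\langle x^N\rangle_\phi\le\Big(1+\frac{13\alpha_s}{12\pi}\Big)\frac{\mu}{\pi f_\pi}\sqrt{\frac{e^{\gamma_E+1/2}\,\langle x^N\rangle_q}{2N}}\;.\label{xbound}
\end{equation}
For $x\ge1/2$ we have $0\le2x-1\le x^2$. Thus $\xi^n\le x^{2n}+\bar x^{2n}$ on the whole interval, and the symmetry of the DA gives $\langle\xi^n\rangle\le2\langle x^{2n}\rangle_\phi$. Setting $N=2n$, we arrive at the main result, valid for every even $n\ge2$:
\begin{equation}
\boxed{\;\langle\xi^n\rangle(\mu)\le\Big(1+\frac{13\alpha_s(\mu)}{12\pi}\Big)\frac{e^{\gamma_E/2+1/4}\,\mu}{\pi f_\pi}\sqrt{\frac{\langle x^{2n}\rangle_q(\mu)}{n}}\;}\label{main}
\end{equation}
The omitted terms are of relative order $\alpha_s^2$ and $N\Lambda^2/Q^2$. With our choice of $Q$, the ratio $Q^2/N\approx3\mu^2$ does not decrease with $N$, so the nominal size of the power corrections is the same at all orders.

\subsection{Endpoint exponents}

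Suppose that the omitted terms remain bounded relative to the retained ones as $N$ grows. This is an additional assumption. Equation~\eqref{xbound} then requires $N^{-1-\alpha}\le{\rm const}\times N^{-1-\beta/2}$, that is,
\begin{equation}
2\alpha(\mu)\ge\beta(\mu).\label{expo}
\end{equation}
If the assumption holds only in a finite range of $N$, Eq.~\eqref{xbound} itself should be used there.

For $\alpha<1$, Eq.~\eqref{expo} is consistent with evolution. The sum in Eq.~\eqref{erbl} is then $[\ln N+O(1)]\langle x^N\rangle_\phi$, while $\gamma_N=4\ln N+O(1)$. Hence $d\alpha/d\ln\mu^2=2aC_F$. The valence PDF evolves with $\gamma_N$ alone, so $d\beta/d\ln\mu^2=4aC_F$. The difference $2\alpha-\beta$ is scale independent at this order.

\section{numerical analysis}\label{sec:num}

All numbers below are direct evaluations of the closed formulas; no fit is performed. At $\mu=1$~GeV we take $\alpha_s=0.47$. The NLO factor is then $1.16$, and
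\begin{equation}
\langle\xi^n\rangle\le4.87\sqrt{\langle x^{2n}\rangle_q/n}\;.\label{num}
\end{equation}

We use two published valence distributions, each normalized to one:
\begin{align}
\text{hard:}&\quad q_\pi\propto x^{-0.25}\,\bar x^{0.95},&\mu_0^2&=1.9~{\rm GeV}^2,\\
\text{soft:}&\quad q_\pi\propto x^{-0.30}\,\bar x^{2.03}(1+13.8x^2),&\mu_0&=0.63~{\rm GeV}.
\end{align}
The first is the minimal xFitter fit~\cite{xFitter}. The second is the preferred threshold-resummed fit of Aicher, Sch\"afer and Vogelsang~\cite{ASV}. Sea quarks are negligible in the moments that we need.

The moments are ratios of beta functions. We evolve them at leading-logarithmic order,
\begin{equation}
\langle x^N\rangle_q(1~{\rm GeV})=\eta^{4\gamma_N/27}\langle x^N\rangle_q(\mu_0),\qquad\eta=\frac{\alpha_s(1~{\rm GeV})}{\alpha_s(\mu_0)} .
\end{equation}
One-loop running with three flavors gives $\eta=1.216$ and $0.689$, respectively.

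\begin{table}[h]
\caption{Upper bounds on $\langle\xi^n\rangle$ at $1$~GeV from Eq.~\eqref{num}, with central PDF parameters. They are compared with the sum-rule moments and two fits of Ref.~\cite{ZZF}, and with the asymptotic DA.}
\label{tab}
\begin{tabular}{lcccccc}
\hline\hline
$n$&6&10&14&20&40&100\\
\hline
$10^3\langle x^{2n}\rangle_q$, hard&10.9&4.56&2.54&1.35&0.39&0.074\\
upper bound, hard&0.21&0.10&0.066&0.040&0.015&0.0042\\
$10^3\langle x^{2n}\rangle_q$, soft&3.68&0.94&0.36&0.126&0.015&0.00083\\
upper bound, soft&0.12&0.047&0.025&0.012&0.0030&0.00044\\
\hline
sum rule&~0.087(6)~&~0.050(6)~&~0.0346(45)~&~0.0239(37)~&--&--\\
PLP fit&0.092&0.051&0.034&0.022&0.0088&0.0026\\
DSE fit&0.090&0.051&0.035&0.023&0.010&0.0033\\
$6x\bar x$&0.048&0.021&0.012&0.0062&0.0017&0.00029\\
\hline\hline
\end{tabular}
\end{table}

The results are listed in Table~\ref{tab}. They lead to the following observations.
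\begin{itemize}
\item With the hard PDF, the bound falls roughly as $n^{-1.4}$. From $n=10$ on it is below the positivity limit set by the sum-rule value $\langle\xi^4\rangle=0.138$. The sum-rule moments satisfy it, with a margin of a factor $1.7$ at $n=20$.

\item With the soft PDF, the sum-rule moments reach the bound near $n=10$. At $n=20$ they exceed it by a factor of two, which is three times their quoted error. Any model that reproduces these moments fails as well, while the asymptotic DA passes at all listed orders. Omitting the PDF evolution, which can only weaken this bound, still gives $\langle\xi^{20}\rangle\le0.018$.

\item Read in reverse, Eq.~\eqref{num} turns the sum-rule value of $\langle\xi^{20}\rangle$ into
\begin{equation}
\langle x^{40}\rangle_q(1~{\rm GeV})\ge\big(4.8^{+1.6}_{-1.3}\big)\times10^{-4}.
\end{equation}
The central value is almost four times the moment of the soft fit. For $q_\pi\propto x^{b}\bar x^\beta$ with $\langle x\rangle_q=0.29$, it requires $\beta\lesssim1.3$, and the lower edge requires $\beta\lesssim1.4$.

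\item Under the assumption behind Eq.~\eqref{expo}, the three best fits of Ref.~\cite{ZZF} are no longer equivalent. At $1$~GeV the DSE fit needs $\beta\le0.41$ and the PLP fit needs $\beta\le0.71$, while the LCHO model is unrestricted. The hard and soft PDFs have $\beta=0.83$ and $2.25$. With the hard PDF the conflict develops slowly: the DSE fit crosses the bound near $n=300$, and the PLP fit much later. In the same way, the exponent $0.45$ of Ref.~\cite{Li} requires $\beta(2~{\rm GeV})\le0.9$.
\end{itemize}

Two limitations apply. First, we have not bounded the higher-twist and two-loop terms. They would have to double the right-hand side of Eq.~\eqref{num} to reconcile the soft PDF with the central sum-rule value, whereas the one-loop term is $16\%$. Second, PDF moments with $N\gtrsim30$ probe $\bar x\lesssim0.1$ and depend on the fitted functional form. The data do not fix the asymptotic exponent: the extended xFitter fit has $\beta(\mu_0)=0.26$~\cite{xFitter}, and resummed analyses give effective values from about $1$ to $2.5$~\cite{JAM}. The table is thus conditional on the PDF, although Eqs.~\eqref{master} and \eqref{main} are not.

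\section{summary}\label{sec:sum}

We have derived an NLO upper bound on every $\xi$-moment of the pion leading-twist DA in terms of the pion PDF. It follows from unitarity and the leading-twist expansion of three Euclidean quantities, and it applies to every nonnegative DA. It needs no duality threshold, condensate values or model. The Sudakov logarithms cancel between its two sides, leaving the correction factor $1+13\alpha_s/12\pi$ at all $n$.

The bound links the endpoint behavior of the DA to the large-$x$ behavior of the PDF. The sum-rule moments of Ref.~\cite{ZZF} are compatible with a hard valence distribution, but not with the $(1-x)^2$ fit of Ref.~\cite{ASV}. If the corrections are uniform in $n$, the endpoint exponents obey $2\alpha\ge\beta$. Lattice calculations of higher PDF moments~\cite{flow,ETM} and new large-$x$ data can be inserted directly into Eq.~\eqref{main}.

\end{document}
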